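\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Res}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\title{Isoperimetric regions near a smooth domain:\\
regularity from the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The regularity theorem}

Nardulli \cite{Nar} proved that isoperimetric regions which converge in volume
to a smooth domain also converge in $C^{2,\alpha}$, even when the metric
varies. We give a short proof of his theorem. It assumes no regularity of
isoperimetric regions and quotes no $\varepsilon$-regularity theorem.

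All manifolds and metrics are smooth, and the dimension is $n\ge2$. We write
$V_g$, $P_g$ and $A_g$ for volume, perimeter and $(n-1)$-dimensional Hausdorff
measure. For a set $E$ of finite perimeter, $\partial^*E$ is the reduced
boundary and $\partial E$ is the closure of $\partial^*E$.

\begin{Def}
An \textbf{isoperimetric region} is a set of finite volume with least perimeter
among the sets of that volume. A complete manifold has \textbf{bounded
geometry}, with constants $k\in\R$ and $v_0>0$, if $Ric\ge(n-1)k$ and all unit
balls have volume at least $v_0$.
\end{Def}

In \cite{Nar} regions are written as currents and are compared with smooth
relatively compact sets. This gives the same infimum \cite[Theorem 1]{MN}.

\begin{Res}\label{main}
Let $(M^n,g)$ have bounded geometry, and let $B\subset M$ be a relatively
compact domain with smooth nonempty boundary. Let $T_j$ be isoperimetric
regions for metrics $g_j$ on $M$. Assume one of the following.
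\begin{itemize}
\item[\rm(F)] $g_j\to g$ in the fine $C^2$ topology, and
$V_g(T_j\Delta B)\to0$.
\item[\rm(P)] $(M,o,g_j)\to(M,o,g)$ in the pointed $C^2$ topology, with common
constants $k,v_0$ of bounded geometry, and $V_{g_j}(T_j\Delta B)\to0$.
\end{itemize}
Then, for large $j$, there is a smooth function $u_j$ on $\partial B$ such that
\[
\partial T_j=\{\exp^g_z(u_j(z)\nu(z)):z\in\partial B\},
\]
where $\nu$ is the outer unit normal, and $u_j\to0$ in
$C^{2,\alpha}(\partial B)$ for every $\alpha\in(0,1)$. If the metrics converge
instead in $C^{m,\alpha}$, with $m\ge1$ and $\alpha\in(0,1)$, then the same
holds with $u_j\to0$ in $C^{m+1,\alpha}(\partial B)$.
\end{Res}

\begin{Rem}
Theorem 1 of \cite{Nar} requires $C^4$ convergence of the metrics. The last
remark of that paper predicts that $C^2$ is enough.
\end{Rem}

\begin{Rem}\label{conv}
Case (P) spells out two conventions of \cite{Nar}. The constants $k,v_0$ are
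taken independent of $j$ in Section 4 there, and the first remark after
Theorem 1 there uses $V_g$ and $V_{g_j}$ interchangeably.
Example \ref{ex} shows that the pointed statement is false if either requirement
of (P) is dropped. The conclusion near $\partial B$ needs neither of them; see
Theorem \ref{graph}(a).
\end{Rem}

\subsection{Earlier proofs}

The case of small volumes in a compact manifold is due to Morgan and Johnson
\cite{MJ}. The proof in \cite{Nar} extends their method. It combines Allard's
theorem \cite{All} with Nash embeddings that depend continuously on the metric,
Heintze--Karcher comparison, and several deformation and confinement lemmas.

Today one usually proves such statements in one of two ways. One can check that
the regions are almost minimizers and quote the theory of De Giorgi and Tamanini
\cite[Part III]{Mag}, as for the improved convergence theorems of \cite{CLM}.
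Or one can check varifold convergence and a mean curvature bound and quote
Allard's theorem, as in \cite[Section 2.2]{MNP}. Either way, the main difficulty
lies in the quoted theorem. The shortest proof of Allard's theorem known to us
is that of De Philippis, Gasparetto and Schulze \cite[Section 2]{DGS}, and it is
the closest work to ours. From a mean value \emph{inequality} for nonnegative
convex functions they derive a Harnack inequality. They iterate it to obtain
compactness of blow-ups, and then prove by a viscosity argument that the limit
is harmonic. They also use the compactness theorem, the constancy theorem and
the maximum principle for varifolds.

We replace all these steps by one \emph{two-sided} mean value estimate for
affine functions, formula \eqref{mv}. It gives the uniform convergence of the
blow-ups and the harmonicity of their limit together. We have not found this
argument in the literature. The other ideas are known. The test field of
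Lemma \ref{mean} is that of the weighted monotonicity formula in \cite{DGS};
mean value inequalities on submanifolds go back to \cite{MS}. The scheme of
improving flatness in the sup norm by compactness follows Savin \cite{Sav} and
\cite{DGS}. Lemma \ref{first} is standard. The comparison of $v$ with
$v^{(n-1)/n}$ in Section \ref{confine} also underlies the confinement lemma of
\cite{Nar}.

\subsection{Sketch of the proof of Theorem \ref{main}}

Consider a minimal hypersurface through $0\in\R^n$, with area measure $\mu$, and
a radially decreasing averaging kernel $\phi_r$ of radius $r$. For every affine
function $h$,
\[
\frac{d}{dr}\int h\phi_r\,d\mu=\int hq_r\,d\mu ,
\]
where $q_r\ge0$ does not depend on $h$. The choice $h=1$ shows that the total
mass of $q_r\,d\mu\,dr$ is the excess of the density ratio over $1$. For our
regions this excess tends to $0$, because their perimeters converge. So the
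height over any hyperplane equals its own average, up to an error which is small
\emph{relative to the height}. The rescaled heights therefore converge uniformly
to a harmonic function. This improves flatness and produces a $C^{1,\gamma}$
graph, to which Schauder estimates apply. Remote pieces of $T_j$ are excluded
last, when volume can be adjusted simply by sliding the graph.

\subsection{Plan of the article}
\begin{enumerate}
\item Section \ref{reg} proves the mean value estimate and the improvement of
flatness.
\item Section \ref{ngt} constructs and estimates the normal graph.
\item Section \ref{end} deduces Theorem \ref{main} and justifies
Remark \ref{conv}.
\end{enumerate}

\section{Regularity Theory}\label{reg}
\subsection{Notations and standard facts}

Put $d=n-1$ and $\Gamma=\partial B$. For a small $\tau>0$, the normal
exponential map of $g$ identifies $\Gamma\times(-4\tau,4\tau)$ with a
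neighborhood of $\Gamma$. We denote its points by $(z,t)$, so that $B$ is given
there by $t<0$, and we set $N_s=\{|t|<s\}$. In Sections \ref{reg} and \ref{ngt}
our standing assumption, which passes to subsequences, is the following.
\begin{itemize}
\item[(H)] $T_j$ is an isoperimetric region in a manifold $(M_j,g_j)$ that
contains $B\cup N_{4\tau}$ as an open subset, $g_j\to g$ in
$C^1(\overline{N_{3\tau}})$, and $V_g((T_j\Delta B)\cap N_{3\tau})\to0$.
\end{itemize}
We write $V_j,P_j,A_j$ for the quantities defined by $g_j$. Let
$S_j=\partial^*T_j$, with tangent plane $\pi$ and outer normal $\nu_j$, and let
\[
\mu_j=A_j\llcorner S_j,\qquad \mu=A_g\llcorner\Gamma .
\]
Constants $C$ are independent of $j$, and $j$ is always large. In a chart,
$U(x,r)$ is the open Euclidean ball, and $D_r=\{z\in\R^d:|z|<r\}$.

We use the basic theory of sets of finite perimeter \cite[Chapters 12--17]{Mag}:
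lower semicontinuity, the divergence theorem, the first variation formulas,
cutting and pasting, and the fact that at a point of the reduced boundary the
rescaled perimeter measures converge to the area measure of a hyperplane. We
also use three classical results.
\begin{itemize}
\item[(E1)] A $C^{1,\alpha}$ critical point of $\int F(z,u,Du)\,dz$ is smooth if
$F(z,t,\xi)$ is smooth and $D_\xi^2F$ is positive definite
\cite[Proposition 3.3]{Mor}.
\item[(E2)] If $u$ is smooth, $\operatorname{tr}(\mathcal A D^2u)=f$ on
$D_{2r}$, and $i\ge1$, then
\[
\|u\|_{C^{i+1,\alpha}(D_r)}\le
C\big(\|u\|_{C^0(D_{2r})}+\|f\|_{C^{i-1,\alpha}(D_{2r})}\big).
\]
Here $C$ depends on $d,i,\alpha,r$ and on the ellipticity and the
$C^{i-1,\alpha}$ norm of $\mathcal A$ \cite[Theorem 6.2 and Problem 6.1]{GT}.
\item[(I)] In bounded geometry there is $\kappa=\kappa(n,k,v_0)>0$ such that
$P(E)\ge\kappa V(E)^{(n-1)/n}$ whenever $V(E)\le\kappa$. This is
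\cite[Lemma 3.2]{Heb}, extended from smooth sets by approximation.
\end{itemize}

\subsection{Area and first variation}

\begin{Lemma}\label{first}
The masses $\mu_j(N_{2\tau})$ are bounded, and $\mu_j\rightharpoonup\mu$ in
$N_{2\tau}$. There is a bounded sequence of numbers $H_j$ such that, for all
smooth vector fields $X$ with compact support in $N_{2\tau}$,
\begin{equation}\label{fv}
\int\dv^{g_j}_\pi X\,d\mu_j=H_j\int g_j(X,\nu_j)\,d\mu_j .
\end{equation}
\end{Lemma}

\begin{proof}
By Fubini's theorem, choose $s_j\in(2\tau,3\tau)$ such that
$\mu_j(\partial N_{s_j})=0$ and the trace of $T_j\Delta B$ on
$\partial N_{s_j}$ has area $o(1)$. Inside $N_{s_j}$, replace $T_j$ by
$\{t<c_j\}$, with $c_j\to0$ chosen to preserve the volume. Minimality gives
\[
\mu_j(N_{2\tau})\le A_j(\{t=c_j\})+o(1)=\mu(N_{2\tau})+o(1).
\]
Lower semicontinuity gives $\liminf\mu_j(W)\ge\mu(W)$ for all open
$W\subset N_{2\tau}$. Together these imply weak convergence.

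Fix a field $Y$ with compact support in $N_\tau$ and equal to $\partial_t$ near
$\Gamma$. Its flux $\int g_j(Y,\nu_j)\,d\mu_j=\int_{T_j}\dv^{g_j}Y\,dV_j$ tends
to $A_g(\Gamma)>0$. So the Lagrange multiplier rule applies to the two-parameter
family obtained by moving $T_j$ with the flows of $X$ and $Y$. It gives
\eqref{fv} with
\[
H_j=\int\dv_\pi^{g_j}Y\,d\mu_j\Big/\int g_j(Y,\nu_j)\,d\mu_j ,
\]
and this quotient is bounded.
\end{proof}

\subsection{The mean value estimate}

Fix $p\in N_{2\tau}$ and a chart in $N_{2\tau}$ centered at $p$, in which $g(p)$
is the Euclidean product. Shrink it so that $\frac12|v|\le|v|_{g_j}\le2|v|$
throughout. Fix a smooth nonincreasing function $\varphi\ge0$ on $[0,\infty)$,
positive exactly on $[0,\frac14)$, with $\int_{\R^d}\varphi(|z|^2)\,dz=1$. Set
\[
\phi_{j,x,r}(y)=r^{-d}\varphi\big(|y-x|^2_{g_j(x)}/r^2\big),\qquad
\Theta_j(x,r)=\int\phi_{j,x,r}\,d\mu_j .
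\]
This kernel vanishes outside $U(x,r)$ and is at least
$\varphi(\frac1{16})r^{-d}$ on $U(x,r/8)$. Its Euclidean counterpart is
$\eta_r(y)=r^{-d}\varphi(|y|^2/r^2)$.

\begin{Lemma}\label{mean}
There are $R,C>0$ such that, for $x\in S_j\cap U(0,R)$ and $0<s\le r\le R$,
\begin{equation}\label{mono}
\mu_j(U(x,r))\le Cr^d,\qquad 1-Cs\le\Theta_j(x,s)\le\Theta_j(x,r)+Cr .
\end{equation}
Moreover, every affine function $h$ with $h(x)=0$ satisfies
\begin{equation}\label{mv}
\Big|\int h\,\phi_{j,x,r}\,d\mu_j\Big|\le
\big(\Theta_j(x,r)-1+Cr\big)\sup_{S_j\cap U(x,r)}|h|+C|Dh|\,r^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Translate $x$ to the origin, and write $\phi_r=\phi_{j,x,r}$ and
$\Theta(r)=\Theta_j(x,r)$. Since $x$ lies in the reduced boundary,
\[
\Theta(0^+)=1,\qquad K:=\sup_{0<r\le R}r^{-d}\mu_j(U(x,r))<\infty .
\]
Let $\nabla$, $\dv_\pi$ and the component $y^\perp$ of $y$ normal to $\pi$ refer
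to the constant metric $G=g_j(x)$. The $g_j$ are bounded in $C^1$, so
$|\dv_\pi X-\dv_\pi^{g_j}X|\le C(|X|+|y||DX|)$. Hence, if $X$ vanishes outside
$U(x,r)$, \eqref{fv} gives
\begin{equation}\label{frozen}
\Big|\int\dv_\pi X\,d\mu_j\Big|\le CKr^d\sup\big(|X|+r|DX|\big).
\end{equation}

Let $\psi_r(y)=-\frac12r^{2-d}\int_{|y|_G^2/r^2}^\infty\varphi$, so that
$\nabla\psi_r=\phi_r\,y$. For any affine $h$, take
$X=h\nabla\psi_r-\psi_r\nabla h$. The cross terms in its divergence cancel, and
we get
\[
\dv_\pi X=h\dv_\pi(\phi_r\,y)=rh\,(q_r-\partial_r\phi_r),\qquad
q_r:=-2r^{-d-3}\varphi'\big(|y|_G^2/r^2\big)\,|y^\perp|_G^2\ge0 .
\]
Since $|X|+r|DX|\le Cr^{1-d}(|h(x)|+r|Dh|)$, \eqref{frozen} yields
\begin{equation}\label{key}
\Big|\frac d{dr}\int h\phi_r\,d\mu_j-\int hq_r\,d\mu_j\Big|
\le CK\big(|h(x)|+r|Dh|\big).
\end{equation}
Take $h=1$ and integrate:
\begin{equation}\label{one}
0\le\int_s^r\!\!\int q_\rho\,d\mu_j\,d\rho\le\Theta(r)-\Theta(s)+CKr .
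\end{equation}

For $r\le R/8$ it follows that
$r^{-d}\mu_j(U(x,r))\le C\Theta(8r)\le C\Theta(R)+CKR$. Therefore
$K\le CR^{-d}\mu_j(N_{2\tau})+CKR$, with $C$ independent of $x$ and $R$. Fix $R$
so small that the last term is at most $K/2$. Then $K$ is bounded independently
of $j$ and $x$. Now \eqref{one} and its limit as $s\to0$ give \eqref{mono}, and
also
\[
\int_0^r\!\!\int q_\rho\,d\mu_j\,d\rho\le\Theta(r)-1+Cr .
\]
If $h(x)=0$, then $\int h\phi_s\,d\mu_j\to0$ as $s\to0$. Integrating \eqref{key}
over $(0,r)$ and using the last bound, we obtain \eqref{mv}.
\end{proof}

\begin{Cor}\label{dens}
{\rm(a)} There are $\delta_j\to0$ such that $|t|\le\delta_j$ on
$\partial T_j\cap N_\tau$.

{\rm(b)} If $p\in\Gamma$, $x_j\in S_j$, $x_j\to p$ and $r_j\to0$, then
$\Theta_j(x_j,r_j)\to1$.
\end{Cor}

\begin{proof}
If $x_j\in S_j$ and $x_j\to p$, then $\Theta_j(x_j,r)\to\int\eta_r\,d\mu$ for
fixed $r\le R$, by Lemma \ref{first}. By \eqref{mono} this limit is positive for
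all small $r$, so $p\in\Gamma$. Part (a) follows by compactness of
$\overline{N_\tau}$. For (b), \eqref{mono} gives
\[
1\le\liminf\Theta_j(x_j,r_j)\le\limsup\Theta_j(x_j,r_j)\le\int\eta_r\,d\mu+Cr .
\]
The right side tends to $1$ as $r\to0$, because $\Gamma$ is smooth.
\end{proof}

\subsection{Improvement of flatness}

Now let $p\in\Gamma$, and take the chart of the form
$y=(z,t)\in\R^d\times\R$, where $z$ is a coordinate on $\Gamma$. Fix
$\gamma\in(0,1)$. For $a\in\R^d$ put $\ell_a(z,t)=t-a\cdot z$.

\begin{Def}
$T_j$ is \textbf{$(x,r,a)$-flat} if $x\in S_j$ and
$|\ell_a(y-x)|\le r^{1+\gamma}$ for all $y\in S_j\cap U(x,r)$.
\end{Def}

Choose $C_0=C_0(d)$ so that every harmonic function $w$ on $D_{1/8}$ with
$|w|\le1$ and $w(0)=0$ satisfies
\begin{equation}\label{harm}
|Dw(0)|\le C_0,\qquad |w(z)-Dw(0)\cdot z|\le C_0|z|^2
\quad\text{for }|z|\le\tfrac1{16}.
\end{equation}
Then choose $\theta\in(0,\frac1{16})$ with $C_0\theta^2<\theta^{1+\gamma}$.

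\begin{Lemma}\label{flat}
There is $\varepsilon>0$ with the following property. If $T_j$ is
$(x,r,a)$-flat and $1/j,|x|,r,|a|\le\varepsilon$, then $T_j$ is
$(x,\theta r,a')$-flat for some $a'$ with $|a'-a|\le C_0r^\gamma$.
\end{Lemma}

\begin{proof}
Otherwise, along a subsequence, there are counterexamples $(x_j,r_j,a_j)\to0$.
On $U=U(0,1)$ define
\[
\tilde S_j=U\cap\frac{S_j-x_j}{r_j},\qquad
\tilde\mu_j(E)=r_j^{-d}\mu_j(x_j+r_jE),\qquad w_j=r_j^{-\gamma}\ell_{a_j}.
\]
On $\tilde S_j$ we have $|w_j|\le1$, and hence $|t|\le|a_j|+r_j^\gamma\to0$. The
masses are bounded by \eqref{mono}. Passing to a subsequence,
\[
\tilde\mu_j\rightharpoonup\sigma,\qquad w_j\tilde\mu_j\rightharpoonup w\sigma
\qquad\text{in }U,
\]
where $\sigma$ is a measure on $D_1=U\cap\{t=0\}$ and $|w|\le1$.

Suppose that $y_j\in\tilde S_j$ and $y_j\to z\in D_{1/2}$, possibly along a
further subsequence. We claim that
\begin{equation}\label{lim}
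\int\eta_s(\cdot-z)\,d\sigma=1,\qquad
w_j(y_j)\to\int\eta_s(\cdot-z)\,w\,d\sigma
\qquad\text{for every }s\in(0,\tfrac12].
\end{equation}
Indeed, consider the kernel with center $x_j+r_jy_j$ and radius $sr_j$. After
rescaling it becomes a function $\tilde\phi_j$ supported in a fixed compact
subset of $U$, and $\tilde\phi_j\to\eta_s(\cdot-z)$ uniformly.
Corollary \ref{dens}(b) says that $\int\tilde\phi_j\,d\tilde\mu_j\to1$, which is
the first claim. Next apply \eqref{mv} to $h=\ell_{a_j}(\cdot-x_j-r_jy_j)$ and
divide by $r_j^{1+\gamma}$:
\[
\Big|\int\big(w_j-w_j(y_j)\big)\tilde\phi_j\,d\tilde\mu_j\Big|
\le2\Big(\int\tilde\phi_j\,d\tilde\mu_j-1+Cr_j\Big)+Cr_j^{1-\gamma}\to0 .
\]
This is the second claim. Note that every $z\in D_{1/2}\cap\spt\sigma$ is the
limit of some sequence $y_j\in\tilde S_j$, and so is $z=0$, since
$0\in\tilde S_j$.

\emph{The measure $\sigma$ is Lebesgue measure on $D_{1/4}$.} The first identity
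in \eqref{lim} bounds the upper $d$-density of $\sigma$ on
$D_{1/2}\cap\spt\sigma$. So $\sigma=f\,dz$ on $D_{1/2}$. Letting $s\to0$ at
Lebesgue points shows that $f=1$ a.e.\ on $D_{1/2}\cap\spt\sigma$, so $f\le1$.
The same identity with $z=0$ and $s=\frac12$ gives
$\int\eta_{1/2}(1-f)\,dz=0$. Thus $f=1$ a.e.\ on $D_{1/4}$.

\emph{The function $w$ is harmonic on $D_{1/8}$.} For $z\in D_{1/8}$ and
$s\le\frac14$, the second part of \eqref{lim} now reads
$w_j(y_j)\to(\eta_s*w)(z)$, with convolution in $\R^d$. The left side does not
involve $s$. So the smooth function $\eta_s*w$ is independent of $s$ on
$D_{1/8}$. Letting $s\to0$, we see that it equals $w$ a.e., and we take it as
the representative of $w$. The Taylor expansion
$\eta_s*w=w+cs^2\Delta w+o(s^2)$, where $c>0$, then gives $\Delta w=0$. We have
also shown that
\begin{equation}\label{unif}
w_j(y_j)\to w(z)\qquad\text{whenever }\tilde S_j\ni y_j\to z\in D_{1/8}.
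\end{equation}
In particular $w(0)=0$.

Put $a_j'=a_j+r_j^\gamma Dw(0)$. By \eqref{harm} and the choice of the
counterexamples, $T_j$ is not $(x_j,\theta r_j,a'_j)$-flat. So there are
$y_j=(z_j,t_j)\in\tilde S_j$ with $|y_j|<\theta$ and
$|w_j(y_j)-Dw(0)\cdot z_j|>\theta^{1+\gamma}$. Along a convergent subsequence,
\eqref{unif} and \eqref{harm} give $\theta^{1+\gamma}\le C_0\theta^2$. This
contradicts the choice of $\theta$.
\end{proof}

\section{The Normal Graph Theorem}\label{ngt}

\begin{Thm}\label{graph}
Assume {\rm(H)}, and let $g_j\to g$ in $C^{m,\alpha}(\overline{N_{3\tau}})$,
with $m\ge1$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[\rm(a)] For large $j$, $\partial T_j\cap N_\tau$ is the graph $t=u_j(z)$
of a smooth function on $\Gamma$, and $u_j\to0$ in $C^{m+1,\alpha}(\Gamma)$.
\item[\rm(b)] If also $V_j(T_j\Delta B)\to0$ and the $(M_j,g_j)$ satisfy the
inequality in {\rm(I)} with a common $\kappa$, then
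$\partial T_j\subset N_\tau$ for large $j$.
\end{itemize}
\end{Thm}

The next three subsections prove this theorem.

\subsection{Construction of the graph}

Fix $\gamma\in(\alpha,1)$ and $p\in\Gamma$, and take
$\varepsilon<\min\{\frac14,R,\frac\tau2\}$ as in Lemma \ref{flat}. Put
$C_1=C_0/(1-\theta^\gamma)$ and $C_2=(1+C_1)\theta^{-1-\gamma}$. Fix
$r\le\varepsilon$ with $C_2r^\gamma\le\varepsilon$.

Once $2\delta_j\le r^{1+\gamma}$, the region $T_j$ is $(x,r,0)$-flat at every
$x\in S_j\cap U(0,\varepsilon)$. Iterating Lemma \ref{flat}, we find slopes
$a_0=0,a_1,\dots$ such that $T_j$ is $(x,\theta^ir,a_i)$-flat and
$|a_{i+1}-a_i|\le C_0(\theta^ir)^\gamma$. The iteration never stops, because
$|a_i|\le C_1r^\gamma\le\varepsilon$. The slopes converge to some $a(x)$, with
$|a(x)|\le\varepsilon$ and $|a(x)-a_i|\le C_1(\theta^ir)^\gamma$. Choosing $i$
with $\theta^{i+1}r\le|y-x|<\theta^ir$, we obtain
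\begin{equation}\label{taylor}
|\ell_{a(x)}(y-x)|\le C_2|y-x|^{1+\gamma}
\qquad\text{for all }y\in S_j\cap U(x,r).
\end{equation}

Let $Z=D_{r/4}\times(-\tau,\tau)$. For large $j$, \eqref{taylor} applies to all
$x,y\in S_j\cap Z$. The slopes are bounded, so by taking limits we get a slope
$a(x)$ and \eqref{taylor} for all $x,y\in\partial T_j\cap Z$. In particular
$|t(y)-t(x)|\le2\varepsilon|y-x|$, and so $|y-x|\le2|z(y)-z(x)|$. Thus
$\partial T_j\cap Z$ is the graph of a function $u_j$ over a relatively closed
subset of $D_{r/4}$.

This subset is all of $D_{r/4}$. Indeed, the indicator function of $T_j$ is
a.e.\ constant on each connected open set that misses $\partial T_j$. By (H),
for large $j$ it equals $1$ on $Z\cap\{t<-\delta_j\}$ and $0$ on
$Z\cap\{t>\delta_j\}$. So $\partial T_j$ meets $D'\times(-\tau,\tau)$ for every
open disc $D'\subset D_{r/4}$. It also follows that $T_j\cap Z$ is the subgraph
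of $u_j$, up to a null set.

By \eqref{taylor}, $u_j$ is differentiable, $|Du_j|\le\varepsilon$, and
\[
|u_j(z')-u_j(z)-Du_j(z)\cdot(z'-z)|\le C|z'-z|^{1+\gamma}.
\]
Compare these expansions at $z_1,z_2\in D_{r/8}$ on the disc of radius
$|z_1-z_2|/2$ about $z_1$. This gives
$|Du_j(z_1)-Du_j(z_2)|\le C|z_1-z_2|^\gamma$.

Finitely many of the discs $D_{r/8}$ cover $\Gamma$. Hence
$\partial T_j\cap N_\tau$ is the graph of a single function $u_j$, and the $u_j$
are bounded in $C^{1,\gamma}(\Gamma)$. Since $|u_j|\le\delta_j$ and
$\alpha<\gamma$, we conclude that $u_j\to0$ in $C^{1,\alpha}(\Gamma)$.

\subsection{Higher order estimates}

In a chart $(z,t)$, put $\rho_j=\sqrt{\det g_j}$. The area integrand of a graph
is $F_j(z,t,\xi)=\rho_j\,|dt-\xi\cdot dz|_{g_j}$, and $D^2_\xi F_j$ is positive
definite. Equation \eqref{fv}, applied to vertical fields, is the weak form of
\begin{equation}\label{el}
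\dv_z\big(D_\xi F_j(z,u_j,Du_j)\big)
=\partial_tF_j(z,u_j,Du_j)-H_j\rho_j(z,u_j).
\end{equation}
This is the Euler--Lagrange equation of $F_j-H_j\int_0^t\rho_j$, so $u_j$ is
smooth by (E1). If $H$ is a limit point of $(H_j)$, we can pass to the limit in
the weak form. We find that $u=0$ solves \eqref{el} for the data $g,H$. So $H$
is the mean curvature of $\Gamma$, and the whole sequence $H_j$ converges to it.

Set $\mathbf g_j(z)=(g_j,\partial g_j)(z,u_j(z))$ and
$\mathbf g(z)=(g,\partial g)(z,0)$. Expanding \eqref{el} and its limit gives
\[
\operatorname{tr}\big(\mathcal A(\mathbf g_j,Du_j)D^2u_j\big)
=b(\mathbf g_j,Du_j,H_j),\qquad b(\mathbf g,0,H)=0 .
\]
Here $\mathcal A$ and $b$ are smooth functions independent of $j$, and
$\mathcal A$ is positive definite.

Suppose that $u_j\to0$ in $C^{i,\alpha}$, where $1\le i\le m$. Since $g_j\to g$
in $C^{m,\alpha}$ and $g$ is smooth, $(\mathbf g_j,Du_j)\to(\mathbf g,0)$ in
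$C^{i-1,\alpha}$. So the coefficients are uniformly elliptic and bounded in
$C^{i-1,\alpha}$, and the right side tends to $0$ in $C^{i-1,\alpha}$. By (E2),
$u_j\to0$ in $C^{i+1,\alpha}(\Gamma)$. Induction from $i=1$ proves (a).

\subsection{Confinement}\label{confine}

For $|c|\le\tau/2$ let
\[
E_j(c)=(B\setminus N_\tau)\cup\{(z,t)\in N_\tau:t<u_j(z)+c\}.
\]
Put $W_j=T_j\Delta E_j(0)$. Up to a null set,
$W_j=(T_j\Delta B)\setminus N_\tau$, so $v_j:=V_j(W_j)\to0$. The boundary of
$E_j(0)$ lies in the open set $N_\tau$, in which $W_j$ has measure zero. Hence
\[
P_j(T_j)=P_j(E_j(0))+P_j(W_j).
\]
The $C^1$ bounds on $g_j$ and $u_j$ give $\frac d{dc}V_j(E_j(c))\ge1/C$ and
$|\frac d{dc}P_j(E_j(c))|\le C$. So $V_j(E_j(c))=V_j(T_j)$ for some
$|c|\le Cv_j$, and minimality yields $P_j(T_j)\le P_j(E_j(0))+Cv_j$. Therefore
\[
\kappa\,v_j^{(n-1)/n}\le P_j(W_j)\le Cv_j .
\]
Since $v_j\to0$, this forces $v_j=0$ for large $j$, which proves (b).\qed

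\section{Proof of Theorem \ref{main}: fine and pointed convergence}\label{end}

We use only the following features of the two topologies. Fine (Whitney)
convergence implies convergence on compact sets. It also implies
$g/2\le g_j\le2g$ on all of $M$ for large $j$, since these inequalities hold on
a fine neighborhood of $g$. Pointed convergence provides embeddings $\Phi_j$ of
a neighborhood of $\overline{B\cup N_{4\tau}}$ into $(M,g_j)$, which we take
smooth, such that $\Phi_j^*g_j\to g$. As usual this neighborhood is identified
with its image. For metrics that converge on compact subsets of $M$, $\Phi_j$ is
the inclusion.

\begin{proof}[Proof of Theorem \ref{main}]
In both cases (H) holds with $M_j=M$. In case (F), the bounds
$g/2\le g_j\le2g$ give $V_j(T_j\Delta B)\to0$, and they transfer (I) from $g$ to
the $g_j$ with a common constant. In case (P), (I) applies to the $g_j$ directly.
So both parts of Theorem \ref{graph} apply, and they give the assertion for
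$C^{m,\alpha}$ convergence. Finally, $C^2$ convergence implies $C^{1,\alpha}$
convergence on $\overline{N_{3\tau}}$ for every $\alpha\in(0,1)$, so the case
$m=1$ gives the first assertion.
\end{proof}

\begin{Rem}
Under the $C^4$ hypothesis of \cite{Nar}, $u_j\to0$ in $C^3$, and the normal
exponential maps of $\Gamma$ for the $g_j$ converge in $C^3$. So the
$C^{2,\alpha}$ conclusion also holds in the normal coordinates of $g_j$.
\end{Rem}

The following example justifies Remark \ref{conv}. It plays no part in the proof.

\begin{Example}\label{ex}
Let $\zeta(s)=2(s-\arctan s)$. Choose a smooth positive $f\ge|\zeta|$ with
$f=|\zeta|$ for $|s|\ge1$. On $M=\R\times(\R/\mathbb Z)$, the metric
$g=f(s)^{-2}ds^2+f(s)^2d\omega^2$ is complete, with bounded curvature and
positive injectivity radius. Put $B=\{|s|<1\}$ and $J=P_g-V_g$. The field
$\zeta\partial_s$ has norm at most $1$, and it is the outer unit normal of
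$\{|s|<L\}$ for every $L\ge1$. Its divergence $\zeta'=2s^2/(1+s^2)$ is less than
$1$ exactly on $B$. So, for sets $E$ of finite volume,
\begin{equation}\label{cal}
J(E)\ge\int_E(\zeta'-1)\,dV_g=J(B)+\int_{E\Delta B}|\zeta'-1|\,dV_g .
\end{equation}

Let $O_j$ be discs going to infinity. Let $g_j\ge g$ agree with $g$ outside
$O_j$ and satisfy $V_j(O_j)>P_g(O_j)$. Then $g_j\to g$ smoothly in the pointed
sense. By the divergence theorem for $\zeta\partial_s$, intersecting a set with
a large cylinder $\{|s|<L\}\supset O_j$ does not increase $J_j=P_j-V_j$. Hence
$J_j$ has a bounded minimizer $T_j$ among sets of finite volume, and $T_j$ is
isoperimetric. We have $J_j(T_j)\le J_j(B\cup O_j)<J(B)$. By \eqref{cal}, $T_j$
must meet $O_j$ in positive measure, so $\partial T_j$ does not stay near
$\partial B$. Since $J_j\ge J-V_j(O_j)$, \eqref{cal} also gives
\[
\int_{T_j\Delta B}|\zeta'-1|\,dV_g\le V_j(O_j).
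\]

(i) Take shrinking discs with $V_j(O_j)\to0$. Then both $V_g(T_j\Delta B)$ and
$V_j(T_j\Delta B)$ tend to $0$. So the common bounds $k,v_0$ cannot be omitted
from (P).

(ii) Take discs of a fixed small radius, and multiply $g$ on them by a fixed
radial factor. The $g_j$ now have common bounds $k,v_0$, and $V_g(T_j)$ is
bounded. So there are $L_j\to\infty$ such that $O_j\subset\{|s|>L_j\}$ and the
slice of $T_j$ by $\{|s|=L_j\}$ has length $o(1)$. Let
$T_j'=T_j\cap\{|s|<L_j\}$. Replacing $T_j'$ by $B$ shows that
$J(T'_j)\le J(B)+o(1)$, so $V_g(T_j'\Delta B)\to0$ by \eqref{cal}. Now push
$g_j$ and $T_j$ forward by a diffeomorphism that fixes $\{|s|\le L_j\}$ pointwise
and moves $T_j$ into $\{|s|<L_j+1/j\}$. The new regions satisfy
$V_g(T_j\Delta B)\to0$ and still have remote boundary points. So $V_{g_j}$
cannot be replaced by $V_g$ in (P).
\end{Example}

\end{document}
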